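\documentclass{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[maximal rank]
{Embeddings of curves in projective spaces: maximal rank beyond the Brill--Noether range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $r\ge 4$. For $g\gg 0$ we extend the Maximal Rank Theorem from the range $\rho(g,r,d)\ge 0$ to the range $\rho (g,r,d)\ge -3g+g^{1-1/(20r)}$. In this range the Hilbert scheme of $\PP^r$ has a generically smooth component, with the expected dimension and the expected number of moduli, whose general curve has maximal rank. The coefficient $3$ is sharp.
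\end{abstract}

\maketitle

\section{Introduction}\label{S1}

A curve $C\subset \PP^r$ has \emph{maximal rank} if each of the maps $H^0(\OO_{\PP^r}(m))\to H^0(\OO_C(m))$, $m>0$, is injective or surjective. When $C$ is embedded by a complete linear system $|L|$, these are the multiplication maps $S^m(H^0(C,L))\to H^0(C,L^{\otimes m})$.

Write $\rho=\rho(g,r,d):=(r+1)d-rg-r(r+1)$. If $\rho\ge 0$ and $r\ge 3$, exactly one component of the Hilbert scheme parametrizes non-degenerate curves of degree $d$ and genus $g$ with general moduli. We call it the Brill--Noether component. Ballico \cite{b} proved that its general member satisfies the maximal rank condition for $m=2$, and Jensen and Payne \cite{jp} gave a tropical proof. Larson \cite{l2} then proved the condition for all $m$.

Here we consider $\rho<0$. The expected dimension of the Hilbert scheme is
\begin{equation}\label{eq0}
\chi(N_C)=(r+1)d-(r-3)(g-1)=3g-3+\rho+\dim \mathrm{Aut}(\PP^r).
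\end{equation}
Following Sernesi \cite{s}, a component has the \emph{expected number of moduli} if its image in $\mathcal{M}_g$ has codimension $\max\{0,-\rho\}$. No component of non-degenerate curves of genus $g\ge 2$ can have either property when $\rho<-3g+3$. We reach this bound up to a term of lower order.

\begin{theorem}\label{i1}
For each $r\ge 4$ there is an integer $g_0(r)$ with the following property. Fix integers $g\ge 3$ and $d\le g+r$ such that either $\rho(g,r,d)\ge 0$, or
\[
g\ge g_0(r)\quad\text{and}\quad \rho(g,r,d)\ge -3g+g^{1-1/(20r)}.
\]
Then the Hilbert scheme of $\PP^r$ has an irreducible component with the expected number of moduli whose general member $C$ is a smooth connected non-degenerate curve of degree $d$ and genus $g$ such that $h^1(N_C)=0$, $h^0(\OO_C(1))=r+1$, and
\[
S^m(H^0(\OO_C(1)))\to H^0(\OO_C(m))
\]
is injective or surjective for every $m>0$.
\end{theorem}

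The case $\rho\ge 0$ is Larson's theorem together with Brill--Noether--Petri theory. Our contribution is the case $\rho<0$.

The closest earlier results on postulation are those of Ballico and Ellia \cite{be2}, whose components $W(d,g;r)$ lie in the range $\rho>-2g/(r-1)$, and of Ballico, Ellia and Fontanari \cite{bef}, who found curves of maximal rank in $\PP^3$ for $g\le Kd^{3/2}$. For $r\ge 4$ even the existence of the components in Theorem \ref{i1} seems to be new. Extending \cite{s}, Lopez \cite{lo} constructed components with the expected number of moduli down to roughly $\rho=-(2-\frac{6}{r+3})g$. Pflueger \cite{p} constructed components of the expected dimension of the space of linear series for $\rho\ge -g+3$.

Theorem \ref{i1} leaves open the small genera and the strip between its bound and $\rho=-3g+3$. At the end of that strip the curves would be rigid, and it is conjectured that rational normal curves are the only rigid curves (\cite{hm}, Ch. 1).

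In the new range of Theorem \ref{i1} the curves lie on no hypersurface of low degree. For quadrics we add the following easier statement, which needs no lower bound on $g$.

\begin{theorem}\label{i2}
Fix integers $r\ge 3$, $g$ and $d$, and set $c:=g+r-d$. Assume $1\le c\le r-1$ and $\rho(g,r,d)\ge -\binom c2$. Then there is a smooth connected non-degenerate linearly normal curve $C\subset \PP^r$ of degree $d$ and genus $g$ such that $h^1(N_C)=h^1(\OO_C(2))=0$ and $S^2(H^0(\OO_C(1)))\to H^0(\OO_C(2))$ is injective or surjective.
\end{theorem}

This covers the bijective case $g=\binom r2+2c$ for all $c\le r-1$, whereas $\rho\ge 0$ allows it only for $c\le r/2$.

To prove Theorem \ref{i1} we first obtain unobstructed curves with very few moduli by repeatedly gluing two curves of the same family at general points. As in \cite{aly}, normal bundles are controlled through general elementary modifications. We then take many general translates of one such curve and join them by the Horace method of \cite{h,hh1}.

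The base field is algebraically closed of characteristic zero.

\section{Proof of Theorem \ref{i1}}\label{S2}

Fix $r\ge 4$. Set $T:=T_{\PP^r}$ and $\nu(j):=\binom{r+j}{r}$. Let $h_X(j):=\nu(j)-h^0(\mathcal{I}_X(j))$ be the Hilbert function of $X\subset\PP^r$. It is lower semicontinuous in flat families.

We use the following standard facts (\cite{hh2}, \cite{s}). Let $X$ and $Y$ be curves meeting quasi-transversally in a set $\Delta$ of smooth points. Then $N_{X\cup Y}|_X$ is the sheaf of sections of $N_X$ with at most simple poles on $\Delta$ in the direction of $Y$, and there is an exact sequence
\begin{equation}\label{eq1}
0\to N_{X\cup Y}|_Y(-\Delta)\to N_{X\cup Y}\to N_{X\cup Y}|_X\to 0.
\end{equation}
Suppose that $X$ is nodal, that $h^1(N_X)=0$ and that the nodes of $X$ can be smoothed independently. If $Y$ is smooth and $h^1(N_Y(-\Delta))=0$, then $X\cup Y$ has the same properties. Since $N_Y$ is spanned, $h^1(N_Y)=0$ suffices when $\Delta$ is one point.

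By a \emph{family} we mean an irreducible component of the Hilbert scheme of $\PP^r$ whose general member $X$ is a smooth connected curve with $h^1(N_X)=0$. It is \emph{$a$-flexible} if $X$ is non-degenerate and $h^1(N_X(-2A))=0$ for a general set $A\subset X$ of $a$ points. By semicontinuity we then have $h^1(N_X(-A_1-2A_2))=0$ for general $A_1,A_2$ with $\sharp(A_1)+2\sharp(A_2)\le 2a$.

\begin{lemma}\label{e1}
Let $X$ be general in an $a$-flexible family and let $\Delta\subset X$ be a general set of $n\le a$ points. Then $\Delta$ is general in $\PP^r$. Moreover, given any curve $Y$, a general deformation of $X$ containing $\Delta$ has general tangent lines at the points of $\Delta$ and does not meet $Y\setminus \Delta$.
\end{lemma}

\begin{proof}
The assertions on the points and on the tangent lines follow from $h^1(N_X(-2\Delta))=0$. For the last one it suffices to prove that $H^0(N_X)\to N_X|_{\Delta\cup\{y\}}$ is surjective for every $y\in X\setminus\Delta$.

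For $p\in X$ let $W_p\subset H^0(N_X)^\vee$ be the dual of the fiber $N_X|_p$. Suppose that for a general $\Delta=\{p_1,\dots,p_n\}$ there are $y\notin \Delta$ and a non-zero $w\in W_y$ such that $w=\sum w_i$ with $w_i\in W_{p_i}$. Take $n$ minimal, so that all $w_i\ne 0$.

If $n\le r-1$, the general position theorem shows that $\Delta\cup\{y\}$ is linearly independent. Then the vector fields of $\PP^r$ already surject onto $N_X|_{\Delta\cup\{y\}}$, a contradiction.

Assume $n\ge r$. The pairs $(y,[w])$ form a variety of dimension $r-1$, so a general $\Delta$ moves while $w$ stays fixed. Differentiating, we get $\sum \dot w_i=0$ with $\dot w_i\in (N_X|_{2p_i})^\vee$, and $\dot w_i\ne 0$ whenever $p_i$ moves to first order. This contradicts the surjectivity of $H^0(N_X)\to N_X|_{2\Delta}$.
\end{proof}

\begin{lemma}\label{e2}
Let $\cW$ be an $a$-flexible family of degree $\delta$ and genus $\gamma$. Fix an integer $t>0$ such that $n:=2(r-1)t\le a$. Then there is a $(2a-(r-3)t)$-flexible family of degree $2\delta$ and genus $2\gamma+n-1$.
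\end{lemma}

\begin{proof}
Take a general set $\Delta\subset\PP^r$ of $n$ points and two general members $X,Y$ of $\cW$ containing it. By Lemma \ref{e1} they meet only in $\Delta$, and the tangent lines of each of them at $\Delta$ are general with respect to the other. The curve $X\cup Y$ is smoothable.

Take general sets $A'\subset X$ and $A''\subset Y$ with $\sharp(A')=a+t$ and $\sharp(A'')=a-(r-2)t$. By (\ref{eq1}) and semicontinuity it suffices to prove
\[
h^1(N_{X\cup Y}|_X(-2A'))=0,\qquad h^1(N_{X\cup Y}|_Y(-\Delta-2A''))=0.
\]

We have $h^1(N_X(-2A'))\le 2(r-1)t=n$. The dual of the first group consists of the sections of $N_X^\vee\otimes\omega_X(2A')$ which annihilate the direction of $Y$ at each point of $\Delta$. These $n$ points and directions are general. Hence the first group vanishes.

Set $U:=H^1(N_Y(-\Delta-2A''))$. For $p\in\Delta$ let $U_p\subset U$ be the image of $N_Y(-2A'')|_p$ under the coboundary map. The second group is the quotient of $U$ by general vectors $u_p\in U_p$, $p\in \Delta$. By Rado's theorem \cite{ra} such vectors span $U$ if and only if
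\[
\dim \Big(U\Big/\sum_{p\notin I}U_p\Big)\le \sharp(I)\qquad\text{for all } I\subseteq\Delta .
\]
The left-hand side is $h^1(N_Y(-I-2A''))$. Set $i:=\sharp(I)$. By $a$-flexibility this $h^1$ is zero if $i\le n-2t$. For larger $i$ it is at most
\[
(r-1)(i-n+2t)=n-(r-1)(n-i)\le i.\qedhere
\]
\end{proof}

Let $\cP$ be the family of rational curves of degree $6r-5$. The normal bundle of a general non-degenerate rational curve is balanced (a result of Sacchiero; see \cite{lv}, Theorem 1.4). For $\cP$ it is therefore $\OO_{\PP^1}(6r+7)^{\oplus(r-1)}$, and $\cP$ is $(3r+4)$-flexible.

\begin{lemma}\label{e3}
For every $i\ge 0$ there is a family of degree $\delta=2^i(6r-5)$ whose general member $B$ satisfies $h^0(N_B)\le K\delta^{7/8}$, where $K$ depends only on $r$.
\end{lemma}

\begin{proof}
Start from $\cP$ and $a_0:=3r+4$. Apply Lemma \ref{e2} repeatedly with $t_i:=\lfloor a_i/(2r-2)\rfloor$ and $a_{i+1}:=2a_i-(r-3)t_i$. We have $\chi(N)=2(r-1)a_0$ at the start. By (\ref{eq0}) each step replaces $\chi(N)$ by $2\chi(N)-2(r-1)(r-3)t_i$. Hence $h^0(N_B)=2(r-1)a_i$ after $i$ steps. Since $r\ge 4$, we have $a_{i+1}\le \frac{11}{6}a_i+r$. Finally $11/6<2^{7/8}$.
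\end{proof}

Given two families $\cW$ and $\cV$, the unions of a general member of each meeting at one point form an irreducible set. It lies in a unique family, which we call $\cW+\cV$. Smoothing the nodes one at a time shows that this sum is associative, and that a nodal union of smooth unobstructed curves whose dual graph is a tree lies in the sum of their families. Let $\cL$ be the family of lines. Then $n\cL$ is the family of rational curves of degree $n$.

Now let $\cW$ be $(2r+6)$-flexible and let $X\in\cW$ be general. Let $Y$ be the line through $2$ general points of $X$ (resp. the rational normal curve through $r+3$ general points of $X$). By Lemma \ref{e1} the two curves meet quasi-transversally and only at these points. The bundle $N_Y$ is a sum of line bundles of degree $1$ (resp. $r+2$). Hence $X\cup Y$ lies in a unique family, which we call $\sigma\cW$ (resp. $\tau\cW$). The operations $\sigma$ and $\tau$ add $(1,1)$ and $(r,r+2)$ to the pair (degree, genus). In particular $\tau$ lowers $\rho$ by $r$.

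\begin{lemma}\label{e4}
The operations $\sigma$, $\tau$ and $\cW\mapsto\cW+\cV$ preserve the class of $(2r+6)$-flexible families and commute on it.
\end{lemma}

\begin{proof}
The first assertion follows from (\ref{eq1}), taking $A$ on $X$. Given two operations, attach the corresponding curves $Y_1,Y_2$ to the same general $X\in\cW$. At most $2r+6$ points of $X$ are used. By Lemma \ref{e1} they are general in $\PP^r$, so $Y_1\cap Y_2=\emptyset$, and $X\cup Y_1\cup Y_2$ has only the prescribed nodes. This curve is a smooth point of the Hilbert scheme. Smoothing first the nodes on $Y_1$, or first those on $Y_2$, we see that it lies in both composite families. Hence they coincide.
\end{proof}

The next lemma adapts to several types of subspaces the stationarity argument of Blomenhofer and Casarotti \cite{bc}, which goes back to \AA dlandsvik.

\begin{lemma}\label{e5}
Let $M$ be an irreducible representation of $GL_{r+1}$, and fix $q$ subspaces of $M$ of dimension at most $b$. Take finitely many independent general translates of these subspaces, and let $s$ be the sum of their dimensions. If $s<\dim M-qb^2$, their sum is direct. If $s>\dim M+qb^2$, their sum is $M$.
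\end{lemma}

\begin{proof}
We claim that if the sum is not direct, then it becomes $M$ after adding $b$ general translates of each type that occurs. Some translate $W$ has non-zero intersection with the sum $\Sigma_0$ of the others. Obtain $\Sigma_{i+1}$ from $\Sigma_i$ by adding one general translate of each type that occurs. For some $i<b$ we have
\[
U:=W\cap\Sigma_i=W\cap \Sigma_{i+1}\ne 0 .
\]
Replace any one summand of $\Sigma_i$ by the new summand of the same type in $\Sigma_{i+1}$. The resulting sum is as general as $\Sigma_i$ and is contained in $\Sigma_{i+1}$, so it also meets $W$ in $U$. Thus $U$ does not depend on any of the group elements defining $\Sigma_i$, and a general $\Sigma_i$ contains this fixed $U$. By invariance it contains any prescribed finite set of translates of $U$. Since $M$ is irreducible, $\Sigma_i=M$. This proves the claim and the first assertion.

For the second assertion discard $b$ translates of each type, or all of them if there are fewer. The remaining dimensions add up to more than $\dim M$, so the claim applies to the remaining translates.
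\end{proof}

\begin{lemma}\label{e6}
Let $H=\PP^{r-1}$ and let $V\subseteq H^0(\OO_H(j))$ be any subspace. Let $Z\subset H$ be a union of independent general translates of finite sets with at most $\delta$ points each, together with at least $\binom{\delta+r-1}{r-1}$ general points. Then $Z$ imposes $\min\{\sharp(Z),\dim V\}$ conditions on $V$.
\end{lemma}

\begin{proof}
Suppose $\dim V>\binom{\delta+r-1}{r-1}$. The generic initial space of $V$ is a limit of translates of $V$, and it is spanned by a strongly stable set of monomials (\cite{e}, \S 15.9). One of these monomials has degree at least $\delta$ in $x_1,\dots,x_{r-1}$. Hence the space contains $x_0^{j-i}x_1^i$ for $0\le i\le\delta$. These monomials separate any $\delta$ points at which $x_1/x_0$ takes distinct finite values. By semicontinuity a general translate of a set of at most $\delta$ points imposes independent conditions on $V$.

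Now impose the translates one at a time. Either they all impose independent conditions, or the dimension falls to at most $\binom{\delta+r-1}{r-1}$. In both cases we conclude by imposing the general points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{i1}]
By \cite{l2} we may assume $-3g+g^{1-1/(20r)}\le\rho<0$. Then $g/5<d<g+r$. All asymptotic notation refers to $g\to\infty$ with $r$ fixed and is uniform in $d$. We always assume $g$ large.

\quad (a) Here we define the component. By Lemma \ref{e3} choose a family $\cB$ of degree $\delta$ with $d^{1/(2r)}\le\delta<2d^{1/(2r)}$. Let $\gamma$ be its genus and set $\beta:=h^0(N_B)=O(\delta^{7/8})$ for a general $B\in\cB$. Set $\lambda:=1+3/(2r)$. By (\ref{eq0}), $\gamma/\delta$ tends to $(r+1)/(r-3)>\lambda$. Put
\[
k:=\max\Big\{0,\Big\lfloor\frac{g-\lambda d}{\gamma-\lambda\delta}\Big\rfloor\Big\},\quad
d_1:=d-k\delta,\quad g_1:=g-k\gamma,\quad \rho_1:=\rho(g_1,r,d_1).
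\]
Then $g_1<\lambda d_1+\gamma$ and $k\beta=O(d^{1-1/(16r)})$. If $k>0$, then $g_1\ge\lambda d_1$, and so
\[
\big(r+1-(r-3)\lambda\big)d_1\ge (r+1)d_1-(r-3)g_1\ge \rho+3g-k\beta .
\]
The coefficient on the left lies between $0$ and $4$. Therefore, whether or not $k=0$,
\begin{equation}\label{eq2}
d_1\ge \tfrac15\, g^{1-1/(20r)}.
\end{equation}
Moreover $\rho_1=\rho<0$ if $k=0$, and $\rho_1\le -d_1/2$ if $k>0$.

Set $t:=200(6r-5)$ and $\cE:=\tau^t\cP$. This family has degree $(r+\frac1{200})t$ and genus $(r+2)t$. Write $g_1=k'(r+2)t+a$ with $0\le a<(r+2)t$, and set $\cA:=\sigma^a\cP$. Define
\[
u:=d_1-k'\deg \cE-\deg\cA,\qquad p:=k+k'+1 .
\]
We have $u=d_1-\frac{r+1/200}{r+2}\,g_1+O(1)$ and $\frac{r+1}{r}(d_1-r)<g_1<\lambda d_1+\gamma$. We also have $k'\le d_1/(rt)$ and $k+\gamma=o(d_1)$. It follows that
\begin{equation}\label{eq3}
\frac{d_1}{5r}\le u\le \frac d5,\qquad p\le \frac u{20}.
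\end{equation}
The family
\[
\cW:=k\cB+k'\cE+\cA+u\cL
\]
has degree $d$ and genus $g$. Let $C$ be its general member. It is non-degenerate and $h^1(N_C)=0$.

\quad (b) In this step we compute the number of moduli. For a $(2r+6)$-flexible family $\cV$ with general member $X$ set
\[
\epsilon(\cV):=h^0(T|_X)-h^0(T)\ge 0.
\]
Let $\Gamma\subset X$ be a general set of $r+3$ points and let $R$ be the rational normal curve containing it. We have $h^0(T|_R)=h^0(T)$ and $h^1(T|_R)=0$. The sequence
\begin{equation}\label{eq4}
0\to T|_X(-\Gamma)\to T|_{X\cup R}\to T|_R\to 0
\end{equation}
gives $\epsilon(\tau\cV)\le h^0(T|_X(-\Gamma))$. Evaluation at $r+2$ points of $\Gamma$ is bijective on $H^0(T)$. So the sections of $T|_X$ vanishing at those points form a space of dimension $\epsilon(\cV)$. The last point of $\Gamma$ is general, which gives the first of the inequalities
\begin{equation}\label{eq5}
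\epsilon(\tau\cV)\le\max\{0,\epsilon(\cV)-1\},\qquad \epsilon(\cV+\cB)\le\epsilon(\cV)+\beta .
\end{equation}
The second holds because $h^0(T|_B)\le h^0(N_B)$.

If $\cV$ is a Brill--Noether component, then $h^0(T|_X(-\Gamma))=0$ or $h^1(T|_X(-\Gamma))=0$, by Larson's interpolation theorem for the restricted tangent bundle \cite{l1}. Here $\chi(T|_X(-\Gamma))$ is the Brill--Noether number of $\tau\cV$. If this number is non-negative, (\ref{eq4}) gives $h^1(T|_{X\cup R})=0$, so $\tau\cV$ is again a Brill--Noether component. If it is negative, then $\epsilon(\tau\cV)=0$.

By Lemma \ref{e4}, $\cW$ is obtained from $\sigma^a((k'+1)\cP+u\cL)$ by applying $\tau$ exactly $k't$ times and adding $k\cB$, in any order. The initial family consists of non-special curves, so it is a Brill--Noether component. Apply $\tau$ until the Brill--Noether number first becomes negative, which happens because $\rho_1<0$. At this point $\epsilon=0$, and at least $-\rho_1/r-1$ applications of $\tau$ remain. Add $k\cB$ and then perform them. If $k>0$, their number is at least $d_1/(2r)-1\ge k\beta$. In all cases (\ref{eq5}) gives $\epsilon(\cW)=0$.

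Thus, near $C$, the fiber of $\cW\dashrightarrow\mathcal{M}_g$ is the orbit of $C$. By (\ref{eq0}) the image has dimension $3g-3+\rho$. The Euler sequence gives $h^0(T|_C)\ge (r+1)h^0(\OO_C(1))-1$, so $h^0(\OO_C(1))=r+1$.

\quad (c) Let $m_1$ be the least integer $\ge 10$ such that $m_1d+1-g\le\nu(m_1)$. Then $m_1\to\infty$. Since $g<5d$, we have $h^1(\OO_C(j))=0$ for $j\ge 10$. It is enough to prove
\begin{equation}\label{eq6}
h_C(m)\ge\min\{\nu(m),\,md+1-g\}\qquad\text{for } m\in\{m_1-1,m_1\}.
\end{equation}
Indeed, this gives injectivity in all degrees $<m_1$ and surjectivity in degree $m_1$. The Castelnuovo--Mumford lemma then gives surjectivity in all higher degrees.

From now on fix one of these two values of $m$. We have $d=m^{r-1}/r!+O(m^{r-2})$. Since $r\ge 4$, we have $m^2\delta^2=O(d^{11/12})$. By (\ref{eq2}) and (\ref{eq3}),
\begin{equation}\label{eq7}
m^{r-2}+m^2\delta^2+\delta^{r-1}=o(u).
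\end{equation}

Distribute $k$ copies of $\cB$, $k'$ copies of $\cE$, one copy of $\cA$ and at least $u/6$ copies of $\cL$ into $f$ groups, each containing a copy of $\cL$. Take a general member of the sum of each group. We call the disjoint union $Y$ of these $f$ curves a \emph{configuration}. Its Hilbert polynomial is
\[
\chi_Y(j)=j\deg Y+f-g .
\]
A connected configuration of degree $d$ is a general member of $\cW$.

\quad (d) Let $Y$ be a configuration with $f$ components. Fix integers $n$ and $y$ such that $1\le n\le\min\{f,u/7\}$ and $y\ge \max\{n,r\}$. Let $Y'$ be the configuration obtained by merging $n$ groups and adding $y$ copies of $\cL$ to the merged group. In this step we prove that for $j\ge 2$
\begin{equation}\label{eq8}
h_{Y'}(j)\ge h_Y(j-1)+\min\{\nu(j)-\nu(j-1),\ \chi_{Y'}(j)-\chi_Y(j-1)\}.
\end{equation}

Fix a hyperplane $H$, a general rational curve $F\subset H$ of degree $y$, and a general set $\Delta\subset F$ of $n$ points. Since $\dim H\ge 3$, the curve $F$ has maximal rank in $H$ (\cite{h}, \cite{be1}).

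We specialize $Y$ to a disjoint union $Y^0$ of trees, with one smooth curve for each summand. Start each of the $n$ chosen trees with a general line through the corresponding point of $\Delta$, and each of the other trees with a general line. Attach the remaining summands one at a time, each general among the members of its family through a general point $P$ of the tree built so far. The stabilizer of $P$ and $H$ surjects onto $\mathrm{Aut}(H)$. Hence the hyperplane sections of these summands are independent general translates of finite sets with at most $\delta$ points. The lines contribute at least $u/6-u/7$ general points outside $\Delta$.

By (\ref{eq7}), Lemma \ref{e6} applies to $Z=(Y^0\cap H)\setminus\Delta$ and $V=H^0(H,\mathcal{I}_F(j))$. Thus $F\cup (Y^0\cap H)$ imposes
\[
\min\{\nu(j)-\nu(j-1),\ jy+1+\deg Y-n\}
\]
conditions on the forms of degree $j$. The second entry equals $\chi_{Y'}(j)-\chi_Y(j-1)$.

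Since $n\le y$, we have $h^1(N_{F/H}(-\Delta))=0$. So when $Y^0$ is deformed to the general curve $Y$, we may deform $F$ inside $H$ to follow the $n$ points. The number of conditions does not decrease. The union $Y\cup F$ is a specialization of $Y'$. A form of degree $j$ vanishing on $Y\cup H$ is the equation of $H$ times a form of degree $j-1$ vanishing on $Y$. Hence $h_{Y\cup F}(j)\ge h_Y(j-1)+h_{F\cup(Y\cap H)}(j)$, and (\ref{eq8}) follows.

\quad (e) Let $m_0$ be the least positive integer such that $m_0^{r-1}/r!\ge d-3u/4$. By (\ref{eq3}) and (\ref{eq7}),
\begin{equation}\label{eq9}
\frac{m^{r-1}-m_0^{r-1}}{r!}=\frac{3u}4+o(u),\qquad \Big(\frac{m_0}m\Big)^{r-1}\ge 0.84 .
\end{equation}
Here we find a configuration $Y_{m_0}$ with $f_{m_0}$ components such that
\[
h_{Y_{m_0}}(m_0)=\chi_{Y_{m_0}}(m_0)=\nu(m_0),\qquad u/9\le f_{m_0}\le u/6 .
\]

Consider five schemes: general members of $\cB+\cL$, $\cE+\cL$ and $\cA+\cL$; a nodal conic; and the union of a nodal conic with the first infinitesimal neighborhood of its node. An integral curve of degree $z$ is $z$-regular \cite{glp}, and $m_0\ge \delta+1$. Hence each of the first three imposes on the forms of degree $m_0$ the number of conditions given by its Hilbert polynomial. The last two impose $2m_0+1$ and $2m_0+1+(r-2)$ conditions. All these numbers are at most $b:=2m\delta$. We apply Lemma \ref{e5} to the linear spans of these schemes in $M=H^0(\OO_{\PP^r}(m_0))^\vee$.

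Let $X$ be a union of $k$, $k'$ and $1$ general translates of the first three schemes and of $e$ general nodal conics. Choose $e$ maximal such that
\[
x:=\nu(m_0)-\chi(\OO_X(m_0))>5b^2 .
\]
Then $x\le 6b^2=o(u)$ and $\deg X=d-3u/4+o(u)$. Since $\deg X=d-u+p+2e$, we get $2e=u/4-p+o(u)\ge u/6$. By Lemma \ref{e5}, $h^0(\mathcal{I}_X(m_0))=x$.

We now add embedded points at $x$ distinct nodes, each imposing a new condition. Suppose that $i<x$ of them have been added, and let $G\ne 0$ be a form of degree $m_0$ vanishing on the resulting scheme. We have $(r-2)(e-i)>x+5b^2$. By the second part of Lemma \ref{e5}, $G$ is not singular at all the $e-i$ unused nodes. At one of them choose a tangent vector not annihilated by $dG$. It lies outside the plane of the conic, and adding it imposes one more condition.

After $x$ steps no form of degree $m_0$ remains. A nodal conic with such an embedded point is a flat limit of pairs of skew lines \cite{hh1}. Hence our scheme deforms to a configuration $Y_{m_0}$ with the required Hilbert function. It has $p+e+x=u/8+p/2+o(u)$ components, and this number lies between $u/9$ and $u/6$ by (\ref{eq3}).

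\quad (f) In this step we construct, for $m_0<j\le m-1$, configurations $Y_j$ such that
\begin{equation}\label{eq10}
h_{Y_j}(j)=\chi_{Y_j}(j)=\nu(j),
\end{equation}
the last of which has at most $m$ components.

Set $D:=(r-1)m^{r-2}/r!$. Then $m=o(D)$ and $D=o(u)$. By (\ref{eq9}) and the mean value theorem,
\[
0.7\,u/D\le m-1-m_0\le 0.9\,u/D .
\]
Let $\phi$ be the affine function with $\phi(m_0)=f_{m_0}$ and $\phi(m-1)=1$. Then $D/9\le\phi(j-1)-\phi(j)\le D/4$. For $m_0<j\le m-1$ choose an integer $f_j$ such that
\[
\phi(j)\le f_j<\phi(j)+m,\qquad f_j\equiv\nu(j)+g \pmod j .
\]
For $m_0\le j\le m-1$ put $z_j:=(\nu(j)+g-f_j)/j$. Thus $z_j=j^{r-1}/r!+O(m^{r-2})$ and $z_{m_0}=\deg Y_{m_0}$. For $j>m_0$ put
\[
n_j:=f_{j-1}-f_j+1,\qquad y_j:=z_j-z_{j-1}.
\]
We have $1\le n_j\le \min\{f_{j-1},D/3\}$ and $jy_j=\nu(j)-\nu(j-1)-z_{j-1}+n_j-1$. Hence, by (\ref{eq9}),
\[
y_j=(r-1)j^{r-2}/r!+O(m^{r-3})\ge 0.8\,D .
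\]
So we may apply step (d) to $Y_{j-1}$ with $(n,y)=(n_j,y_j)$. The resulting configuration $Y_j$ has degree $z_j$ and $f_j$ components, and (\ref{eq8}) gives (\ref{eq10}). By construction $f_{m-1}\le m$.

\quad (g) Finally set $n:=f_{m-1}\le m$ and $y:=d-z_{m-1}$. If $y\ge m$, step (d) applied to $Y_{m-1}$ produces a connected configuration of degree $d$, and (\ref{eq8}) and (\ref{eq10}) give (\ref{eq6}).

If $m=m_1-1$, then $md+1-g>\nu(m)$. This gives $my\ge\nu(m)-\nu(m-1)-z_{m-1}$, and so $y\ge 0.8D\ge m$.

It remains to treat the case $m=m_1$ and $y<m$. Here
\[
(m-1)d+1-g>\nu(m-1)=(m-1)z_{m-1}+f_{m-1}-g,
\]
so $y>0$. Repeat the last stage of step (f) with $y_{m-1}-m$ in place of $y_{m-1}$, which is allowed because $0.8D-m\ge D/3$. By (\ref{eq8}) we get a configuration $Y$ of degree $z_{m-1}-m$, with $n$ components, such that $h_Y(m-1)\ge\chi_Y(m-1)$. Apply step (d) to $Y$ with the pair $(n,y+m)$. Again we obtain a connected configuration of degree $d$. Since $r\ge 4$,
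\[
(md+1-g)-\chi_Y(m-1)\le 2m^2+d\le\nu(m)-\nu(m-1).
\]
Thus (\ref{eq8}) gives $h_C(m)\ge md+1-g$. This proves (\ref{eq6}) in all cases.
\end{proof}

\section{Proof of Theorem \ref{i2}}\label{S3}

\begin{proof}[Proof of Theorem \ref{i2}]
Note that $\rho=d-r(c+1)$.

\quad (a) Suppose that $C$ is as in the statement. Add a general secant line and smooth the union. This preserves $c$, linear normality and the two vanishings, and it raises both $\rho$ and $h^0(\OO_C(2))$ by one. No quadric contains the secant variety of a non-degenerate curve. So the line imposes a new condition on the quadrics containing $C$, if there are any. Hence we may assume $\rho=-\binom c2$.

\quad (b) For $\rho=-\binom c2$ we construct $C$ with $h^1(\mathcal{I}_C(2))=0$ by induction on $r$. We start at $r=2$, $c=1$ with a plane quartic. The union with an elliptic curve used below is taken from step (d) of the proof in \cite{b}.

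Let $r\ge 3$. Take such a curve $X$ in a hyperplane $H$, with speciality $c':=\min\{c,r-2\}$. If $c=c'$, let $Y$ be a rational curve of degree $n:=c'+1$ spanning a $\PP^n$. If $c=c'+1$, let $Y$ be an elliptic normal curve of degree $n:=r+1$. Using a projectivity, we may assume that $\Delta:=Y\cap H$ is a general set of $n$ points of $X$. The union $X\cup Y$ has the required degree and genus.

We have $h^1(N_Y(-\Delta))=h^1(N_Y(-1))=0$. Indeed, $N_Y(-1)$ is spanned, and in the elliptic case $h^0(N_Y^\vee(1))=0$ because $Y$ is non-degenerate. There is also an exact sequence
\[
0\to N_{X/H}\to N_{X\cup Y}|_X\to\OO_X(1)(\Delta)\to 0 .
\]
Here $h^1(N_{X/H})=0$, and $h^1(\OO_X(1)(\Delta-P))=0$ for each $P\in \Delta$ because $n-1\ge c'$. By (\ref{eq1}) we get $h^1(N_{X\cup Y})=0$, and a general deformation smooths every node.

Since $\OO_Y(\Delta)\cong\OO_Y(1)$, we have $h^0(\OO_{X\cup Y}(1))=r+1$ and $h^1(\OO_{X\cup Y}(2))=0$. The trace of $X\cup Y$ on $H$ is $X$, and its residual curve $Y$ satisfies $h^1(\mathcal{I}_Y(1))=0$. Hence $h^1(\mathcal{I}_{X\cup Y}(2))=0$. A general smoothing of $X\cup Y$ is the required curve.
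\end{proof}

\end{document}
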